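\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
\Large\textbf{Unpredictable solutions of delay differential equations\\ with large Lipschitz constants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

\noindent
Akhmet and Fen proved that a quasilinear delay system with an unpredictable perturbation has a unique exponentially stable unpredictable solution if the Lipschitz constant $L$ of the nonlinearity is small. We obtain the same conclusion under a weaker condition, which involves an average of the Jacobian along the response of the linear part. Strong perturbations satisfy this condition for arbitrarily large Lipschitz constants and delays. For scalar equations and systems of Lur'e type, we characterize the perturbations with this property and, under a piecewise monotonicity assumption, give an amplitude criterion that is sharp up to constant factors. In a model case the critical amplitude has the exact order $L\ln L$. For general smooth bounded nonlinearities, we give a sufficient condition which holds on a uniformly dense set of unpredictable functions.

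\vspace{0.2cm}
\noindent\textbf{Keywords:} Unpredictable solutions; Poincar\'e chaos; Delay differential equations; Strong perturbations; Averaging; Exponential stability

\section{Introduction and preliminaries}

Unpredictable functions make it possible to detect chaos in a differential equation through a single solution \cite{AF16,AF17}. The basic theorem on stable unpredictable solutions of delay equations is due to Akhmet and Fen \cite{AF}. It requires a small Lipschitz constant, with a bound that decreases exponentially in the delay. The same condition is used in the later study \cite{FT}, and smallness is also assumed for the ordinary differential equations in \cite{ATZ}. Such conditions do not involve the perturbation. They force the unperturbed system to have a globally attracting equilibrium, and so they exclude multistable and self-oscillating systems.

In this paper, we take the perturbation into account. The idea that an input can weaken a nonlinearity is not new. It underlies dither \cite{ZS} and regularization by irregular paths \cite{CG}. The closest results known to us concern ordinary differential equations. Uniqueness of periodic solutions under strong forcing was proved by Katriel \cite{Kat} for asymptotically linear Duffing equations, and by Berkolaiko and Grinfeld \cite{BG} for scalar bistable equations. Pogromsky and Matveev \cite{PM13,PM15} used averaging to obtain input-dependent stability criteria, including entrainment of piecewise linear van der Pol systems by large inputs. Here we allow any dimension and delay and nonperiodic perturbations. The nonlinearity may have a large derivative arbitrarily far from the origin, and we also prove necessity.

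We use the following definition from \cite{AF}.

\begin{definition}\label{def}
A bounded, uniformly continuous function $\varphi:\R\to\R^m$ is called unpredictable if, for some $\epsilon_0,\delta>0$ and some sequences $t_n\to\infty$, $u_n\to\infty$, the shifts $\varphi(t+t_n)$ tend to $\varphi(t)$ uniformly on compact sets, while $\|\varphi(t+t_n)-\varphi(t)\|\ge\epsilon_0$ whenever $|t-u_n|\le\delta$.
\end{definition}

By uniform continuity, it suffices to verify the last inequality at $t=u_n$, at the cost of decreasing $\epsilon_0$. We consider the system
\begin{equation}\label{main}
x'(t)=Ax(t)+f(x(t-\tau))+g(t),
\end{equation}
where $\tau\ge0$ and $\|e^{At}\|\le Ke^{-\omega t}$ for $t\ge0$, with $K\ge1$ and $\omega>0$. We say that (\ref{main}) has \emph{property (P)} if it has exactly one solution $\phi$ bounded on $\R$, this solution is unpredictable, and there are $N,\nu>0$ such that
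\begin{equation}\label{ues}
\|x(t)-\phi(t)\|\le Ne^{-\nu(t-t_0)}\max_{t_0-\tau\le s\le t_0}\|x(s)-\phi(s)\|,\qquad t\ge t_0,
\end{equation}
for every $t_0$ and every solution $x$ starting at $t_0$.

Theorem 2.1 of \cite{AF} gives a unique uniformly exponentially stable unpredictable solution when $g$ is unpredictable, $f$ is bounded, and its Lipschitz constant $L_f$ satisfies
\begin{equation}\label{old}
2KL_fe^{\omega\tau/2}<\omega .
\end{equation}
Section 2 proves (P) under a condition that contains (\ref{old}) as a special case. Section 3 shows that no bound on the Lipschitz constant is needed for strong perturbations of suitable shape. Section 4 shows that such shapes are dense.

\section{Unpredictable solutions}

Norms are Euclidean for vectors and induced for matrices. For bounded measurable functions we use the notation
$$
\langle b\rangle=\lim_{T\to\infty}\sup_{a\in\R}\frac1T\int_a^{a+T}b(s)\,ds,\qquad
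S_kb(t)=k\int_0^\infty e^{-ks}b(t-s)\,ds,\qquad
\psi_g(t)=\int_{-\infty}^te^{A(t-s)}g(s)\,ds,
$$
where $k>0$. The upper mean $\langle b\rangle$ of a real function exists by subadditivity. It is subadditive in $b$ and invariant under shifts, and $\langle S_kb\rangle\le\langle b\rangle$. Moreover, $(S_kb)'=k(b-S_kb)$ almost everywhere, and $S_k[b']=k(b-S_kb)$ if $b$ is Lipschitz.

We impose the following conditions.

\begin{enumerate}
\item[\textbf{(C1)}] $\sup_x\|f(x)\|\le M$ for some $M>0$.
\item[\textbf{(C2)}] $f=f_0+f_1$, where $f_0$ is Lipschitz with constant $L_0\ge0$, and there is a Borel matrix function $J$ with $\|J\|\le L_1$ such that
$$f_1(x)-f_1(\bar x)=\int_0^1J(\bar x+\theta(x-\bar x))\,d\theta\,(x-\bar x)\quad\text{for all }x,\bar x\in\R^m.$$
\end{enumerate}

If $f_1$ has a bounded continuous derivative, one can take $J=Df_1$. Put $L=L_0+L_1$ and $R=KM/\omega$. Let $\mathcal Y$ be the convex set of functions $y:\R\to\R^m$ with $\|y\|_\infty\le2R$ and Lipschitz constant at most $2\|A\|R+M$, and define
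$$
\ell_k(t)=\sup_{y\in\mathcal Y}\big\|S_k[J(\psi_g+y)](t)\big\| .
$$
This function is Lipschitz and $0\le\ell_k\le L_1$. The Jacobian is averaged before its norm is taken, so $\langle\ell_k\rangle$ can be much smaller than $L_1$.

\begin{enumerate}
\item[\textbf{(C3)}] There are $\mu\in(0,\omega)$ and $k>0$ such that, with $E=e^{\mu\tau}$,
$$
\frac{KL_0E}{\omega-\mu}+\frac{L_1E}{k}+\frac{KE}{\mu}\Big(1+\frac{2\|A\|+LE}{k}\Big)\langle\ell_k\rangle<1 .
$$
\end{enumerate}

\begin{theorem}\label{thm1}
If $g$ is unpredictable and $(C1)$--$(C3)$ hold, then system (\ref{main}) has property (P).
\end{theorem}

\noindent\textbf{Proof.} If $x$ is a solution starting at $t_0$, then $y=x-\psi_g$ satisfies $y'=Ay+f(x(t-\tau))$. Hence
\begin{equation}\label{tube}
\|y(t)\|\le Ke^{-\omega(t-t_0)}\|y(t_0)\|+R .
\end{equation}
Apply the Arzel\`a--Ascoli theorem to the solutions that equal $\psi_g$ on $[-n-\tau,-n]$. This gives a solution $\phi$ on $\R$ with $\|\phi-\psi_g\|_\infty\le R$ and $\phi-\psi_g\in\mathcal Y$.

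Let $x$ be any solution starting at $t_0$, and put
$$z=x-\phi,\qquad \rho=\max_{[t_0-\tau,t_0]}\|z\|,\qquad a=t_0+\omega^{-1}\ln\big(K(1+\rho/R)\big),\qquad b=a+\tau.$$
By (\ref{tube}), $\|x-\psi_g\|\le2R$ on $[a,\infty)$. Extended by a constant to the left of $a$, the function $x-\psi_g$ becomes an element $y_1$ of $\mathcal Y$. Set
$$y_\theta=(1-\theta)(\phi-\psi_g)+\theta y_1,\qquad B(t)=\int_0^1J\big((\psi_g+y_\theta)(t-\tau)\big)\,d\theta,\qquad Q=k^{-1}S_kB.$$
Then $Q'=B-kQ$ and $k\|Q(t)\|\le\ell_k(t-\tau)\le L_1$. For $t\ge b$ we have
$$z'(t)=Az(t)+F(t)+B(t)z(t-\tau),\qquad \|F(t)\|\le L_0\|z(t-\tau)\|.$$
Therefore $w(t)=z(t)-Q(t)z(t-\tau)$ satisfies, almost everywhere on $[b,\infty)$,
$$
w'(t)-Aw(t)=F(t)+(A+kI)Q(t)z(t-\tau)-Q(t)z'(t-\tau),
$$
where $\|z'(t-\tau)\|\le\|A\|\|z(t-\tau)\|+L\|z(t-2\tau)\|$. Define
$$
Z(t)=\max_{b-2\tau\le s\le t}e^{\mu(s-b)}\|z(s)\|,\quad
\beta(t)=E\Big(1+\frac{2\|A\|+LE}{k}\Big)\ell_k(t-\tau),\quad
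\kappa=\frac{KL_0E}{\omega-\mu}+\frac{L_1E}{k}.
$$
We obtain $e^{\mu(t-b)}\|w'-Aw\|\le(L_0E+\beta(t))Z(t)$ and $\|w(b)\|\le2Z(b)$. Variation of constants for $w$, together with $z=w+Qz(\cdot-\tau)$, gives
$$
e^{\mu(t-b)}\|z(t)\|\le2KZ(b)+\kappa Z(t)+K\int_b^t\beta(s)Z(s)\,ds,\qquad t\ge b .
$$
The right-hand side is nondecreasing and at least $Z(b)$, so it also bounds $Z(t)$. By Gronwall's inequality,
$$Z(t)\le\frac{2KZ(b)}{1-\kappa}\exp\Big(\frac K{1-\kappa}\int_b^t\beta(s)\,ds\Big).$$
Condition (C3) states that $K\langle\beta\rangle<\mu(1-\kappa)$. Thus there are $N_1>0$ and $\nu\in(0,\mu)$, independent of $x$ and $t_0$, such that
\begin{equation}\label{late}
\|z(t)\|\le N_1e^{-\nu(t-b)}\max_{[b-2\tau,b]}\|z\|,\qquad t\ge b .
\end{equation}

Next, consider $t\le b$. If $\rho\le R$, then $b-t_0$ is bounded by a constant, and Gronwall's inequality applies directly to $z$. If $\rho>R$, we use
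$$\|z(t)\|\le Ke^{-\omega(t-t_0)}\rho+2R\quad(t\ge t_0),\qquad Re^{\omega(b-t_0)}\le2Ke^{\omega\tau}\rho.$$
In both cases $\|z(t)\|\le N_2\rho e^{-\nu(t-t_0)}$ on $[t_0-\tau,b]$, with a uniform constant $N_2$. Together with (\ref{late}), this proves (\ref{ues}). Letting $t_0\to-\infty$ shows that $\phi$ is the only bounded solution.

Now let $t_n,u_n,\epsilon_0$ correspond to $g$. The functions $\phi(\cdot+t_n)$ are uniformly bounded and uniformly Lipschitz. Every locally uniform limit of a subsequence is a bounded solution of (\ref{main}), and so equals $\phi$. Hence $\phi(\cdot+t_n)\to\phi$ uniformly on compact sets.

For the separation we argue as in \cite{AF}. Put $D_n(t)=g(t+t_n)-g(t)$. There is $\delta>0$, independent of $n$, with $\|D_n(t)-D_n(u_n)\|\le\epsilon_0/2$ on $[u_n,u_n+\delta]$. Integrating the equations for $\phi(\cdot+t_n)$ and $\phi$ gives
\begin{equation}\label{sep}
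\frac{\delta\epsilon_0}2\le\Big\|\int_{u_n}^{u_n+\delta}D_n(t)\,dt\Big\|\le\big(2+\delta\|A\|+\delta L\big)\max_{[u_n-\tau,u_n+\delta]}\|\phi(t+t_n)-\phi(t)\| .
\end{equation}
Since $\phi$ is uniformly continuous, it is unpredictable. $\square$

\begin{remark}\label{rem1}
For $f_1=0$, condition (C3) reads $KL_0e^{\mu\tau}<\omega-\mu$. The choice $\mu=\omega/2$ is exactly (\ref{old}). Small values of $\mu$ give the familiar delay-independent condition $KL_0<\omega$. The new content of Theorem \ref{thm1} lies in the case $f_1\ne0$.
\end{remark}

\begin{remark}\label{rem2}
Let $f_0=0$ and $0\le\tau\le\tau_0$. With $\mu=\omega/2$ and $k=2\|A\|+2Le^{\omega\tau_0/2}$, condition (C3) follows from
$$\langle\ell_k\rangle<\gamma:=\frac{\omega}{8K}\,e^{-\omega\tau_0/2}.$$
\end{remark}

\section{Strong perturbations}

Fix a bounded, uniformly continuous function $h:\R\to\R^m$ and write $\psi=\psi_h$. The derivative $\psi'=A\psi+h$ is bounded and uniformly continuous. We consider unpredictable perturbations satisfying
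\begin{equation}\label{strong}
\|g-\lambda h\|_\infty\le M,
\end{equation}
where $\lambda>0$ is the amplitude. If $h$ is unpredictable, $g=\lambda h$ is one of them. For $y\in\mathcal Y$ we can write
\begin{equation}\label{ytilde}
\psi_g+y=\lambda\psi+\tilde y,\qquad\|\tilde y\|_\infty\le3R,\qquad\|\tilde y'\|_\infty\le C_AM,\qquad C_A=2+3K\|A\|/\omega .
\end{equation}

We begin with nonlinearities of Lur'e type. Fix unit vectors $c_1,\dots,c_r\in\R^m$, and let $\mathcal F(M,L)$ consist of the functions
$$
f(x)=\sum_{j=1}^rF_j(c_j\cdot x),\qquad F_j:\R\to\R^m,\qquad\sum_j\|F_j\|_\infty\le M,\qquad\sum_j\operatorname{Lip}F_j\le L .
$$
These classes cover Hopfield networks with bounded Lipschitz activations. For $m=1$ they cover every bounded Lipschitz function. Put $v_j=c_j\cdot\psi'$ and
$$
\Theta(\epsilon)=\max_j\Big\langle\frac{\epsilon}{\epsilon+|v_j|}\Big\rangle,\qquad\epsilon>0 .
$$
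The function $\Theta$ is nondecreasing, and $\Theta(\Lambda\epsilon)\le\Lambda\Theta(\epsilon)$ for $\Lambda\ge1$. The equality $\Theta(0+)=0$ means that, for each $j$, the upper density of $\{t:|v_j(t)|\le\epsilon\}$ tends to zero with $\epsilon$.

Given $M,L,\tau_0>0$, we call $\lambda$ \emph{stabilizing} if (\ref{main}) has property (P) for all $\tau\in[0,\tau_0]$, all $f\in\mathcal F(M,L)$ and all unpredictable $g$ satisfying (\ref{strong}). The next theorem shows that the decisive quantity is $L\,\Theta(M/\lambda)$ rather than $L$.

\begin{theorem}\label{thm2}
Let $\gamma$ be as in Remark \ref{rem2}.
\begin{enumerate}
\item[(i)] If $L\,\Theta(0+)<\gamma/2$, then all sufficiently large $\lambda$ are stabilizing.
\item[(ii)] Suppose that $h$ is Lipschitz and that, for each $j$, every interval of length one splits into at most $n_0$ intervals on which $v_j$ is monotone. Then there is $\gamma_1=\gamma_1(K,\omega,\|A\|,\tau_0,n_0)>0$ such that $\lambda$ is stabilizing whenever $L\,\Theta(M/\lambda)\le\gamma_1$.
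\item[(iii)] Suppose that $h$ is unpredictable with constant $\epsilon_0$, that $\lambda>2M/\epsilon_0$, and that $L\,\Theta(M/\lambda)\ge64|\tr A|$. Then $\lambda$ is not stabilizing. More precisely, for every sufficiently small $\tau\ge0$ there are a smooth $f\in\mathcal F(M,L)$ and an unpredictable $g$ satisfying (\ref{strong}) for which (\ref{main}) has an unpredictable solution that is not uniformly exponentially stable, even locally.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.} Take $f_0=0$ and $J(x)=\sum_jF_j'(c_j\cdot x)c_j^{T}$, with $F_j'$ set equal to zero where it does not exist. Then (C2) holds with $L_1=L$. Take $k$ from Remark \ref{rem2}.

Let $w_j$ be any bounded Lipschitz real function, and put $u=c_j\cdot(\lambda\psi+\tilde y)$. The chain rule $(F_j(u))'=F_j'(u)u'$ holds almost everywhere for Lipschitz functions of one variable. It gives
$$
F_j'(u)=\Big(1-w_jv_j-\frac{w_j\,c_j\cdot\tilde y'}{\lambda}\Big)F_j'(u)+\frac1\lambda\big(w_jF_j(u)\big)'-\frac1\lambda w_j'F_j(u).
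$$
Applying $S_k$ and using (\ref{ytilde}), we find that $\|S_k[F_j'(u)]\|$ is at most
$$
\operatorname{Lip}F_j\cdot S_k\Big[|1-w_jv_j|+\frac{C_AM}\lambda|w_j|\Big]+\frac{\|F_j\|_\infty}{\lambda}\big(k|w_j|+kS_k|w_j|+S_k|w_j'|\big).
$$
This bound does not depend on $\tilde y$. Summing over $j$ and taking upper means, we get
\begin{equation}\label{key}
\langle\ell_k\rangle\le L\max_j\langle|1-w_jv_j|\rangle+\frac{(C_AL+2k)M}{\lambda}\max_j\langle|w_j|\rangle+\frac M\lambda\max_j\langle|w_j'|\rangle .
\end{equation}
For $\delta>0$, let $W_j=v_j/(\delta^2+v_j^2)$. Both $1-W_jv_j$ and $\delta|W_j|$ lie between $0$ and $2\delta/(\delta+|v_j|)$. Hence
\begin{equation}\label{W}
\langle|1-W_jv_j|\rangle\le2\Theta(\delta),\qquad\langle|W_j|\rangle\le2\Theta(\delta)/\delta .
\end{equation}

(i) Choose $\delta$ with $2L\Theta(\delta)<\gamma$. Each $W_j$ is bounded and uniformly continuous, so it is a uniform limit of bounded Lipschitz functions. We can therefore fix the $w_j$ so that the first term in (\ref{key}) is less than $\gamma$. The other terms tend to zero as $\lambda\to\infty$, uniformly in $f$ and $g$. Remark \ref{rem2} and Theorem \ref{thm1} give the assertion.

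(ii) If $KL<\omega$, Remark \ref{rem1} applies. Otherwise $k\le(2K\|A\|/\omega+2e^{\omega\tau_0/2})L$. The functions $W_j$ are now Lipschitz. The total variation of $v\mapsto v/(\delta^2+v^2)$ on $\R$ is $2/\delta$, so $\langle|W_j'|\rangle\le2n_0/\delta$. Take $w_j=W_j$, $\Lambda=\max\{1,8n_0/\gamma\}$ and $\delta=\Lambda M/\lambda$. By (\ref{key}) and (\ref{W}),
$$
\langle\ell_k\rangle\le2(\Lambda L+C_AL+2k)\,\Theta(M/\lambda)+\gamma/4 .
$$
This is less than $\gamma$ if $L\,\Theta(M/\lambda)\le\gamma_1$ and $\gamma_1$ is small enough.

(iii) We construct a solution that moves more slowly where the derivative of $f$ is positive. Let $c=c_j$ and $v=v_j$ attain the maximum in $\Theta:=\Theta(M/\lambda)$. The function $\eta_0=M/(M+\lambda|v|)$ is uniformly continuous, is bounded away from zero, and has upper mean $\Theta$. Convolving $\eta_0/4$ with a sufficiently narrow smooth probability kernel gives a function $\eta$ with bounded derivatives and $\eta_0/8\le\eta\le\eta_0/2$. For $\Omega>0$ and $\sigma\in[0,2\pi]$, set
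$$
\vartheta(t)=\Omega\lambda\,c\cdot\psi(t)+\sigma,\qquad y(t)=-\frac{\eta(t)}\Omega\sin\vartheta(t)\,c,\qquad\xi=\lambda\psi+y,
$$
$$
f(x)=\frac L\Omega\sin(\Omega\,c\cdot x+\sigma)\,c,\qquad g(t)=\lambda h(t)+y'(t)-Ay(t)-f(\xi(t-\tau)).
$$
Then $\xi$ solves (\ref{main}). Since $\lambda|v|\eta\le M/2$, we have $\|y'\|\le M/2+\|\eta'\|_\infty/\Omega$. Fix $\Omega$ so large that $f\in\mathcal F(M,L)$ and (\ref{strong}) holds for all $\sigma$ and $\tau$.

Let $t_n,u_n$ correspond to $h$. The shifts by $t_n$ of $\psi,\psi',\eta,\eta'$ converge locally uniformly to these functions, so the same is true for $\xi$ and $g$. The function $g$ is bounded and uniformly continuous, and $\|g(u_n+t_n)-g(u_n)\|\ge\lambda\epsilon_0-2M>0$. Thus $g$ is unpredictable. By the argument for (\ref{sep}), so is $\xi$.

We have $Df(\xi(t))=Lq(t)cc^T$ with $q=\cos(\vartheta-\eta\sin\vartheta)$. For each $t$,
$$
\frac1{2\pi}\int_0^{2\pi}q(t)\,d\sigma=\frac1{2\pi}\int_0^{2\pi}\sin s\,\sin(\eta(t)\sin s)\,ds\ge\frac{\eta(t)}4 .
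$$
Choose intervals, with lengths tending to infinity, over which the means of $\eta$ tend to $\langle\eta\rangle\ge\Theta/8$. Apply the reverse Fatou lemma to the means of $q$ over these intervals, regarded as functions of $\sigma$. This gives a value of $\sigma$ with $\langle q\rangle\ge\Theta/32$. For this value,
\begin{equation}\label{trace}
\tr A+L\langle q\rangle\ge|\tr A|>0 .
\end{equation}

Let $X$ solve $X'(t)=AX(t)+B(t)X(t-\tau)$, where $B(t)=Df(\xi(t-\tau))$ and $X=I$ on $[a-\tau,a]$. We use the usual reduction for small delays (cf.\ \cite{Dr}). Put $\Lambda_1=\|A\|+2L$, and let $\tau$ be so small that $\varkappa=e^{\Lambda_1\tau}-1$ satisfies $\varkappa<1$ and $mL\varkappa<|\tr A|$. While $X$ is invertible, it solves $X'=C(t)X$, with $C=0$ for $t<a$ and
$$C(t)=A+B(t)X(t-\tau)X(t)^{-1},\qquad t\ge a.$$
If $\|C\|\le\Lambda_1$ up to time $t$, then $X(t)$ is invertible and $\|X(t-\tau)X(t)^{-1}-I\|\le\varkappa$. It follows that $\|C(t)-A-B(t)\|\le L\varkappa$ and $\|C(t)\|<\Lambda_1$. By continuity, these bounds hold for all $t\ge a$. Liouville's formula now yields
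$$
\ln\det X(b)\ge\int_a^b\big(\tr A+Lq(t-\tau)-mL\varkappa\big)\,dt .
$$
By (\ref{trace}), the right-hand side is unbounded above over the intervals $[a,b]$. On the other hand, suppose that (\ref{ues}) held for the solutions starting near $\xi$. Differentiation with respect to the initial data would then give $\|X(b)\|\le N$ for all $a\le b$, a contradiction. $\square$

\medskip
Parts (i) and (iii), with the monotonicity of $\Theta$, give an exact characterization.

\begin{corollary}\label{cor}
Let $h$ be unpredictable. All sufficiently large amplitudes are stabilizing, for every choice of $M$, $L$ and $\tau_0$, if and only if $\Theta(0+)=0$.
\end{corollary}

For nonlinearities without Lur'e structure we use a stronger condition on $h$.

\begin{enumerate}
\item[\textbf{(C4)}] For every $\epsilon>0$ there is $\delta>0$ such that $\langle\one_{\mathcal E}(\psi,\psi')\rangle\le\epsilon$ for every compact set $\mathcal E\subset\R^{2m}$ of Lebesgue measure $|\mathcal E|\le\delta$.
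\end{enumerate}

Taking for $\mathcal E$ a bounded part of a thin slab $|c_j\cdot v|\le\epsilon$ shows that (C4) implies $\Theta(0+)=0$ for any vectors $c_j$.

\begin{theorem}\label{thm3}
Let $h$ satisfy $(C4)$ and let $f=f_0+f_1$ satisfy $(C1)$. Suppose that $f_0$ is Lipschitz with $KL_0<\omega$, and that $f_1$ is bounded and has a bounded, uniformly continuous derivative. Then for every $\tau\ge0$ there is $\lambda_0$ such that (\ref{main}) has property (P) for all $\lambda\ge\lambda_0$ and all unpredictable $g$ satisfying (\ref{strong}).
\end{theorem}

\noindent\textbf{Proof.} Take $J=Df_1$. Choose first $\mu$ and then $k$ so that the sum of the first two terms in (C3) is less than one. It suffices to show that $\langle\ell_k\rangle\to0$ as $\lambda\to\infty$, uniformly in $g$.

Let $\mathbb B$ be a closed ball of radius $P>0$, centered at the origin, that contains all values of $\psi$ and $\psi'$. Define
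$$H_T(x,v)=\frac1T\int_0^TJ(x+sv)\,ds.$$
We claim that, for $1\le T\le\lambda$ and $\|y\|\le3R$,
\begin{equation}\label{xray}
\int_{\mathbb B}\int_{\mathbb B}\|H_T(\lambda p+y,v)\|^2\,dp\,dv\le\frac CT .
\end{equation}
Here and below, $C$ is independent of $T$, $\lambda$ and $y$. The argument is that of the velocity averaging lemma \cite{GLPS}.

Let $\chi$ be smooth, compactly supported, and equal to one near the ball of radius $2P+3R$. Let $G(x)$ be one component of $\chi(x/\lambda)f_1(x)$. Then $\|G\|_{L^2}+\|\nabla G\|_{L^2}\le C\lambda^{m/2}$, and $\nabla G$ agrees with the corresponding row of $J$ at all points that occur in (\ref{xray}). For $\zeta\ne0$,
$$
\int_{\mathbb B}\Big|\frac1T\int_0^Te^{is\zeta\cdot v}ds\Big|^2dv\le(2P)^{m-1}\frac{2\pi}{T\|\zeta\|}.
$$
By the Plancherel theorem and the Cauchy--Schwarz inequality,
$$
\int_{\mathbb B}\int_{\R^m}\Big\|\frac1T\int_0^T\nabla G(x+sv)\,ds\Big\|^2dx\,dv\le\frac CT\int_{\R^m}\|\zeta\|\,|\widehat G(\zeta)|^2d\zeta\le\frac{C\lambda^m}T .
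$$
Substituting $x=\lambda p+y$ and summing over the components proves (\ref{xray}).

Fix $\epsilon>0$. Choose $\varrho>0$ such that $\|J(x)-J(\bar x)\|\le\epsilon$ whenever $\|x-\bar x\|\le2\varrho$. Let $y_1,\dots,y_n$ be a $\varrho$-net of the ball $\|y\|\le3R$. By (\ref{xray}), the compact set
$$
\mathcal E=\big\{(p,v)\in\mathbb B\times\mathbb B:\ \max_i\|H_T(\lambda p+y_i,v)\|\ge\epsilon\big\}
$$
has measure at most $Cn/(T\epsilon^2)$. By (C4), we can fix $T$ so that $\langle\one_{\mathcal E}(\psi,\psi')\rangle\le\epsilon$ for all $\lambda\ge T$.

Let $x=\lambda\psi+\tilde y$ be as in (\ref{ytilde}), let $d=T/\lambda$, and let $\varpi$ be the modulus of continuity of $\psi'$. For $0\le s\le T$,
$$
\|x(t+s/\lambda)-\lambda\psi(t)-s\psi'(t)-\tilde y(t)\|\le T\varpi(d)+C_AMd .
$$
This is at most $\varrho$ when $\lambda$ is large. Comparing $\tilde y(t)$ with the nearest point $y_i$, we obtain
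$$
\Big\|\frac1d\int_0^dJ(x(t+s))\,ds\Big\|\le2\epsilon+L_1\one_{\mathcal E}(\psi(t),\psi'(t)).
$$
The operator $S_k$ commutes with averaging over $[t,t+d]$. Also, $S_k[J(x)]$ has Lipschitz constant at most $2kL_1$, so it differs from its average by at most $kL_1d$. Consequently,
$$\ell_k\le2\epsilon+L_1S_k[\one_{\mathcal E}(\psi,\psi')]+kL_1d,\qquad\langle\ell_k\rangle\le(2+L_1)\epsilon+kL_1T/\lambda .$$
Since $\epsilon$ is arbitrary, the proof is complete. $\square$

\section{Admissible perturbations}

This section shows that (C4) can be achieved by an arbitrarily small change of any unpredictable function. The following lemma adapts the classical construction of finite sums of return times \cite{Fur}.

\begin{lemma}\label{lem}
Let $h$ be unpredictable with constant $\epsilon_0$, and let finitely many real numbers $\alpha_j$ be given. There are sequences $t_n,u_n\to\infty$ such that $h(\cdot+t_n)\to h$ locally uniformly, $\|h(u_n+t_n)-h(u_n)\|\ge\epsilon_0/2$, and $e^{i\alpha_jt_n}\to1$ for each $j$.
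\end{lemma}

\noindent\textbf{Proof.} Fix $n$. Let $\mathcal O$ be the set of $t>n$ such that $\max_{|s|\le n}\|h(s+t)-h(s)\|<1/n$ and $\|h(u+t)-h(u)\|>\epsilon_0/2$ for some $u>n$. Let $\{t_l^*\}$ be the original sequence of shifts for $h$. Then $t_l^*\in\mathcal O$ for all large $l$. If $t\in\mathcal O$, then also $t+t_l^*\in\mathcal O$ for all large $l$, because $h(\cdot+t+t_l^*)\to h(\cdot+t)$ locally uniformly.

We can therefore choose $s_1,s_2,\dots$ inductively among the $t_l^*$ so that every sum $s_a+s_{a+1}+\dots+s_b$ belongs to $\mathcal O$. By compactness of the torus, two of the partial sums $s_1+\dots+s_b$ differ by a number $t_n\in\mathcal O$ with $|e^{i\alpha_jt_n}-1|<1/n$ for all $j$. $\square$

\begin{theorem}\label{thm4}
For every unpredictable $h$ and every $\epsilon>0$ there is an unpredictable $\tilde h$ that satisfies $(C4)$ and $\|\tilde h-h\|_\infty<\epsilon$.
\end{theorem}

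\noindent\textbf{Proof.} We may assume $\epsilon<\epsilon_0/9$. Let $d>0$. Choose $s_0\in(0,1)$ such that no coordinate of any vector $d^{-2}\psi(ld)$, $l\in\mathbb Z$, becomes an integer when $s_0$ is added. Put
$$q_l=d^2\lfloor d^{-2}\psi(ld)+s_0\rfloor,$$
with the operations applied to each coordinate. The sequence $\{q_l\}$ takes finitely many values. Let $p$ be the piecewise linear function with $p(ld)=q_l$, and let $\psi_*(t)=d^{-1}\int_t^{t+d}p(s)\,ds$. Since $\psi'$ is uniformly continuous and the rounding error is $O(d^2)$, both $\|\psi_*-\psi\|_\infty$ and $\|\psi_*'-\psi'\|_\infty$ tend to zero with $d$.

Choose $\alpha_j,\beta_j$, $1\le j\le m$, that together with $2\pi/d$ are rationally independent, and set
\begin{equation}\label{trig}
\Psi(t)=(\cos\alpha_jt+\cos\beta_jt)_{j=1}^m,\qquad\tilde\psi=\psi_*+\epsilon_1\Psi,\qquad\tilde h=\tilde\psi'-A\tilde\psi .
\end{equation}
The function $\tilde h$ is bounded and Lipschitz, and $\psi_{\tilde h}=\tilde\psi$. Taking first $d$ and then $\epsilon_1>0$ small, we get $\|\tilde h-h\|_\infty<\epsilon$.

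Apply Lemma \ref{lem} to the frequencies $2\pi/d,\alpha_j,\beta_j$. By uniform continuity, we may replace $t_n$ with the nearest point of $d\mathbb Z$, keeping separation at least $\epsilon_0/3$ for large $n$. Since $\psi(ld+t_n)\to\psi(ld)$, the choice of $s_0$ gives $q_{l+t_n/d}=q_l$ for each $l$ and all large $n$. Thus $\tilde h(\cdot+t_n)\to\tilde h$ locally uniformly. Moreover, $\|\tilde h(u_n+t_n)-\tilde h(u_n)\|\ge\epsilon_0/9$, so $\tilde h$ is unpredictable.

It remains to verify (C4). On $0\le s\le d$, each function $\psi_*(ld+s)$ coincides with a polynomial $\Pi(s)$ from a finite list. Also $\epsilon_1(\Psi,\Psi')(t)=\Gamma(\alpha t,\beta t)$, where $\Gamma:\mathbb T^{2m}\to\R^{2m}$ has the coordinates
$$\epsilon_1(\cos a_j+\cos b_j),\qquad-\epsilon_1(\alpha_j\sin a_j+\beta_j\sin b_j).$$
Its Jacobian determinant is a nonzero multiple of $\prod_j(\beta_j\sin a_j\cos b_j-\alpha_j\cos a_j\sin b_j)$, which vanishes only on a null set. Hence the image $\varsigma$ of the Haar probability measure under $\Gamma$ is absolutely continuous.

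For compact $\mathcal E$ and each $\Pi$, consider the set
$$\{(s,a,b)\in[0,d]\times\mathbb T^{2m}:\ (\Pi(s),\Pi'(s))+\Gamma(a,b)\in\mathcal E\}.$$
Its image in $(\R/d\mathbb Z)\times\mathbb T^{2m}$ is closed and has Haar measure at most $\sup_{z\in\R^{2m}}\varsigma(\mathcal E-z)$. The linear flow $(t,\alpha t,\beta t)$ is uniquely ergodic, so the upper mean of its time in a closed set is at most the measure of that set. Therefore
$$\langle\one_{\mathcal E}(\tilde\psi,\tilde\psi')\rangle\le n_1\sup_z\varsigma(\mathcal E-z),$$
where $n_1$ is the number of polynomials in the list. By absolute continuity, the right-hand side tends to zero as $|\mathcal E|\to0$. $\square$

\begin{remark}
The function $\tilde h$ does not depend on $f$ or $\tau$. Moreover, for fixed $\epsilon$, the number $\Theta(\epsilon)$ depends continuously on $h$ in the uniform norm. Hence, for every $L$ and $\tau_0$, the hypothesis of Theorem \ref{thm2}(i) holds on an open and dense subset of the unpredictable functions with the uniform metric.
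\end{remark}

\section{Examples}

\subsection{Example 1}

Let $\{\zeta_l\}_{l\in\mathbb Z}\subset[0,1]$ be an unpredictable sequence, such as the logistic orbit used in \cite{AF}. This means that $\zeta_{l+j_n}\to\zeta_l$ for each $l$ and $|\zeta_{k_n+j_n}-\zeta_{k_n}|\ge\epsilon_0$, for some integers $j_n,k_n\to\infty$. Consider the scalar equation
$$x'(t)=-x(t)+f(x(t-\tau))+g(t)$$
and the function
$$h(t)=(1+\zeta_l)(1-\cos2\pi t+2\pi\sin2\pi t),\qquad t\in[l,l+1].$$
The function $h$ is Lipschitz and unpredictable, with $t_n=j_n$ and $u_n=k_n+1/2$. Here $\psi(t)=(1+\zeta_l)(1-\cos2\pi t)$ on $[l,l+1]$. Thus $\psi'$ is monotone between consecutive multiples of $1/4$, and
$$2\pi|\sin2\pi t|\le|\psi'(t)|\le4\pi|\sin2\pi t|.$$
It follows that $\Theta(\epsilon)$ lies between two positive multiples of $\epsilon\ln(1/\epsilon)$ for $0<\epsilon\le1/2$.

Let $\lambda_*$ be the infimum of the numbers beyond which all amplitudes are stabilizing. Parts (ii) and (iii) of Theorem \ref{thm2} give
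$$C_1\,ML\ln L\le\lambda_*\le C_2\,ML\ln L$$
for all large $L$, with positive constants independent of $M$ and $L$. In particular, (P) holds for $g=\lambda h$ with $\lambda>C_2ML\ln L$, for every $\tau\le\tau_0$ and every $f$ bounded by $M$ with Lipschitz constant $L$. By comparison, (\ref{old}) requires $L<e^{-\tau/2}/2$. For $f(x)=M\sin(Lx/M)$ with $L>1$, the unperturbed equation has at least three equilibria.

\subsection{Example 2}

Let $g_0$ be any unpredictable function, and let $f$ be any bounded function with a bounded, uniformly continuous derivative. Put $h=\Psi'-A\Psi$, with $\Psi$ as in (\ref{trig}). The last part of the proof of Theorem \ref{thm4}, with $\psi_*=0$, shows that $h$ satisfies (C4). By Lemma \ref{lem}, the function $g_0+\lambda h$ is unpredictable. Apply Theorem \ref{thm3} with $M\ge\max\{\|f\|_\infty,\|g_0\|_\infty\}$. For every delay, the system
$$x'(t)=Ax(t)+f(x(t-\tau))+g_0(t)+\lambda h(t)$$
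has property (P) for all large $\lambda$. Thus a single trigonometric polynomial serves all such $f$, $g_0$ and $\tau$.

\subsection{Example 3}

We show that smoothness of $f_1$ cannot be weakened to Lipschitz continuity in Theorem \ref{thm3}, whatever the unpredictable function $h$ may be. Let $m=2$, $A=-I$, $\tau=0$ and $M=1$. After interchanging the coordinates if necessary, the closed set $S=\{t:|\psi_2'(t)|\le|\psi_1'(t)|\}$ satisfies $\langle\one_S\rangle\ge1/2$.

Near a time in $S$ with $\psi_1'\ne0$, the curve $\lambda\psi$ lies on the graph of a $2$-Lipschitz function of $x_1$. At the other times in $S$ we have $\psi_2'=0$, and the corresponding values of $\lambda\psi_2$ form a null set by Sard's theorem. Hence all the sets $\lambda\psi(S)$, $\lambda\in\mathbb N$, are contained in an open set
$$U=\bigcup_{i\ge1}\{x:|x_2-G_i(x_1)|<w_i\},\qquad\operatorname{Lip}G_i\le2,\qquad\sum_iw_i\le1/12 .$$
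Following the width function construction of Alberti, Cs\"ornyei and Preiss \cite{ACP}, define
$$F(x)=\sup\Big\{\int_{-\infty}^b\one_U(p(s),s)\,ds-(b-x_2)\Big\},$$
where the supremum is over $b\ge x_2$ and functions $p:(-\infty,b]\to\R$ with $\operatorname{Lip}p\le1/4$ and $p(b)=x_1$. Such a curve spends time at most $4w_i$ in the $i$th strip, so $0\le F\le1/3$. Prolonging curves by straight segments shows that
$$|F(x+se_1)-F(x)|\le4s,\qquad0\le F(x+se_2)-F(x)\le s\qquad(s\ge0).$$
The last inequality is an equality when the segment $[x,x+se_2]$ lies in $U$. Thus $f=3Fe_2$ is Lipschitz and bounded by one.

For integers $\lambda>2/\epsilon_0$, the function $g=\lambda h-f(\lambda\psi)$ is unpredictable and satisfies (\ref{strong}), and $\lambda\psi$ solves (\ref{main}). The solutions of the form $\lambda\psi+ze_2$ satisfy $z'=-z+3\big(F(\lambda\psi+ze_2)-F(\lambda\psi)\big)$. Given $[a,b]$, the set $\lambda\psi(S\cap[a,b])$ is compact in $U$. For sufficiently small $z(a)>0$ we therefore have
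$$z(b)\ge z(a)\exp\big(3|S\cap[a,b]|-(b-a)\big).$$
The exponent is unbounded above over the intervals $[a,b]$. Hence (P) fails for all these $\lambda$.

\section{Conclusion}

Existence, uniqueness and exponential stability of an unpredictable solution do not require a small Lipschitz constant. Condition (C3) contains the hypothesis of \cite{AF}, and strong perturbations from a dense set of shapes satisfy it for large Lipschitz constants and delays. For Lur'e nonlinearities, Corollary \ref{cor} identifies these shapes exactly, and the quantity $L\,\Theta(M/\lambda)$ determines the required amplitude in the piecewise monotone case. The necessity statements concern the whole class $\mathcal F(M,L)$, the perturbations (\ref{strong}) and a range of delays that includes small ones. The threshold for a single prescribed large delay, and an exact replacement for (C4), are not determined here.

\end{document}
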